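\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{statement}[theorem]{Statement}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\CC}{{\bf C}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\af}{{\mathfrak a}}
\newcommand{\ve}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\bx}{\hspace{10mm}$\Box$\medskip}
\newcommand{\SECT}[2]{\section*{\centering\normalsize\bf #1}
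\setcounter{section}{#2}\setcounter{theorem}{0}\setcounter{equation}{0}}
\newcommand{\SUB}[1]{\medskip\par{\bf #1}}

\begin{document}

\begin{center}
{\Large\bf On the Kato square root problem\\[1mm]
in planar domains with continuous boundary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand{\thefootnote}{ }
\footnotetext{{\it Math Subject Classification} 35J25, 47A60, 46E35\\
{\it Key Words and Phrases} Kato square root problem, Neumann boundary condition,
continuous boundary, cusp, Carleson measure.}

\begin{abstract}
Let $L=-\dv A\nabla$ be an elliptic operator with bounded measurable complex
coefficients and the Neumann boundary condition. We prove that $L^{1/2}$ has domain
$H^1(\Omega)$ whenever $\Omega$ is a bounded planar domain which has continuous
boundary or is star-shaped. For the region below the graph of an arbitrary lower
semicontinuous function of one variable, the constants depend only on the
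ellipticity of $A$. The proof also covers outward cusps of any monotone profile in
$\R^n$, and elliptic systems.

These domains need not admit Sobolev extension and need not be doubling. We use
instead that horizontal crosscuts separate them. This arranges their thin parts in a
tree of nested boxes, on each of which a Sobolev function is close to an affine
function of one variable.
\end{abstract}

\SECT{1. Introduction}{1}

\SUB{1.1. Main definitions and main results.}
Fix an open set $\Omega\subset\R^n$, $n\ge2$. Functions are complex valued. We write
$\|\cdot\|_U$ for the norm of $L^2(U)$ and omit the subscript when $U=\Omega$. The
space $H^1(\Omega)$ consists of all $u\in L^2(\Omega)$ with $\nabla u\in L^2(\Omega)$.

Let $0<\kappa\le1$. A measurable matrix function $A$ on $\Omega$ is
{\it $\kappa$-elliptic} if
\begin{equation}\label{ELL}
\RE\, (A(z)\xi\cdot\bar\xi)\ge\kappa|\xi|^2,\qquad |A(z)\xi|\le\kappa^{-1}|\xi|
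\end{equation}
for a.e.\ $z$ and all $\xi\in\CC^n$. The form
$$
\af(u,v):=\int_\Omega A\nabla u\cdot\nabla\bar v,\qquad u,v\in H^1(\Omega),
$$
defines a maximal accretive operator $L$ in $L^2(\Omega)$: the equation $Lu=g$ means
that $\af(u,v)=(g,v)$ for all $v\in H^1(\Omega)$. This is $-\dv A\nabla$ with the
Neumann boundary condition. Its maximal accretive square root is denoted by $L^{1/2}$.

\begin{definition}{\em We call $\Omega$ a {\it square root domain} if for every
elliptic $A$ we have $\dom L^{1/2}=H^1(\Omega)$, and $\|u\|+\|L^{1/2}u\|$ is
equivalent to $\|u\|_{H^1(\Omega)}$.}
\end{definition}

Lipschitz domains and, more generally, locally uniform domains have this property;
see Subsection 1.2. The other classical generalization of the Lipschitz class consists
of the domains with {\it continuous boundary}. These are the domains which near each
boundary point coincide, after a rotation, with the region below the graph of a
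continuous function.

\begin{problem}\label{PR}{\em Is every bounded planar domain with continuous boundary
a square root domain?}
\end{problem}

Our main result answers this question affirmatively.

\begin{theorem}\label{MAIN} Let $\Omega\subset\R^2$ be a bounded domain. If $\Omega$
has continuous boundary, or is star-shaped with respect to one of its points, then
$\Omega$ is a square root domain.
\end{theorem}

No modulus of continuity is required. Thus $\Omega$ may have infinitely many cusps, and
its boundary may have infinite length. A star-shaped domain may also have slits.

We derive Theorem \ref{MAIN} from an estimate which is uniform in the domain. Write
points of $\R^n$ as $z=(x,y)$ with $x\in\R^{n-1}$, $y\in\R$.

\begin{definition}\label{SUBG}{\em An open set $\Omega\subset\R^n$ is a
{\it subgraph} if $(x,y)\in\Omega$ and $y'<y$ imply $(x,y')\in\Omega$. The connected
components of the section
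$$
\Omega_\tau:=\{x:(x,\tau)\in\Omega\}
$$
are called the {\it bases at height $\tau$}. A subgraph is {\it $\Lambda$-round} if
every base $I$ is convex and, whenever $x\in I$ and $0<r\le\diam I$, the set
$I\cap B(x,r)$ contains a ball of radius $r/\Lambda$.}
\end{definition}

Equivalently, a subgraph is a set $\{y<\varphi(x)\}$ with
$\varphi:\R^{n-1}\to[-\infty,\infty]$ lower semicontinuous. For $n=2$ the bases are
intervals, so {\it every planar subgraph is $2$-round}. In any dimension, the cusp
$\{|x|<\psi(y)\}$ is $2$-round for every non-increasing continuous $\psi\ge0$.

\begin{theorem}\label{UNIF} Let $\Omega\subset\R^n$ be a $\Lambda$-round subgraph and
let $A$ be $\kappa$-elliptic. Then $\dom L^{1/2}=H^1(\Omega)$ and
$$
C^{-1}\|\nabla u\|\le\|L^{1/2}u\|\le C\|\nabla u\|,\qquad u\in H^1(\Omega),
$$
where $C=C(n,\kappa,\Lambda)$. In particular, for $n=2$ this holds on every subgraph
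with $C=C(\kappa)$.
\end{theorem}

So in the plane the constant for the region below a Lipschitz graph does not depend on
the Lipschitz constant. The passage to bounded domains is provided by the next theorem.

\begin{theorem}\label{CHART} Let $\Omega\subset\R^n$ be open and bounded. Suppose that
for each point of $\partial\Omega$ there are an open neighborhood $N$, a bi-Lipschitz
map $\Phi$ of $N$ onto an open set $N'\subset\R^n$, and a round subgraph $\Omega'$ such
that $\Phi(N\cap\Omega)=N'\cap\Omega'$. Then $\Omega$ is a square root domain.
\end{theorem}

\SUB{1.2. Historical remarks.}
The problem originates in the papers of Kato \cite{K1} and Lions \cite{Li}. McIntosh
\cite{M1} showed that it has a negative answer for abstract forms. For divergence form
operators it was solved on the line by Coifman, McIntosh and Meyer \cite{CMM}, and on
$\R^n$ by Auscher, Hofmann, Lacey, McIntosh and Tchamitchian \cite{AHLMT}.

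Auscher and Tchamitchian \cite{AT} treated strongly Lipschitz domains. Axelsson, Keith
and McIntosh \cite{AKM} allowed bi-Lipschitz charts and mixed boundary conditions; see
also Egert, Haller-Dintelmann and Tolksdorf \cite{EHT}. The most general result for the
Neumann problem that we have found in the literature is due to Bechtel, Egert and
Haller-Dintelmann \cite{BEH}. It covers the $(\ve,\delta)$-domains of Jones \cite{J}.
A second order proof is given in \cite{BHSTW}, and Bechtel and Ros\'en \cite{BR} have
recently treated the Robin problem in the same geometric setting. The preprint
\cite{BO} addresses arbitrary domains, but the later paper \cite{BEH} describes that
problem as wide open, and we make no use of \cite{BO}.

All Neumann domains in \cite{AT,AKM,EHT,BEH,BHSTW} are Sobolev extension domains. A
single outward cusp destroys this property, so those results do not answer Problem
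\ref{PR}.

\SUB{1.3. Our approach: ``cells'', ``boxes'' and ``roots''.}
The idea of separation appears in the work of Shvartsman and Zobin \cite{SZ} on planar
Sobolev extension domains. They join two points by a chain of squares which {\it separate}
the domain. On such a chain they build a test function from functions which
{\it locally depend on one coordinate}, with a weight prescribed independently on each
square. Our proof has loosely similar features, with horizontal crosscuts in place of squares. None
of the theorems of \cite{SZ} is needed. The reduction of an irregular domain to a tree
also appears in the work of Evans and Harris \cite{EH}.

Cut a subgraph by a horizontal strip of height $t$. The part standing on one base is
a {\it cell}. Since the base separates, a cut-off function of $y$ can be placed on one
cell and replaced by zero on all others, however close they are. In Section 2 this
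reduces the square root estimate to a sum of local quantities $E_P(u)^2$, each of which
measures the distance from $u$ to solutions on a piece $P$ of a cell.

Far from the boundary this sum is controlled by the theorem on $\R^n$. The main
difficulty comes from the {\it thin} cells, whose width is at most their height. Such
a cell may branch any number of times and may have very small area. However, beneath it
lies a full cylinder, its {\it root}. In Section 3 we use the root to replace $u$ on the
cell by an affine function of $y$.

The slope of this function is the average of $\partial_yu$, extended by zero, over the
{\it box} circumscribed about the cell. These boxes are nested, although their
eccentricities are unbounded. In Section 4 we prove a Carleson estimate relative to the
measure of the boxes. The stopping time argument used there is adapted from
\cite{AHLMT}. The theorems are proved in Section 5.

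\SECT{2. Separation and ``The Gluing Lemma''}{2}

\SUB{2.1. Notation and known results.}
Unless stated otherwise, $C$ denotes positive constants depending only on $n$, $\kappa$
and $\Lambda$. We write $\langle f\rangle_E$ for the mean of $f$ over $E$, and put
$$
R_s:=(1+s^2L)^{-1},\qquad
\Sc(u)^2:=\int_0^\infty s^{-2}\|u-R_su\|^2\,\frac{ds}{s}.
$$
The adjoint $L^*$ is the operator associated with $A^*$. The following facts hold on
every open set; see \cite[Chapters V, VI]{K2}, \cite{M2} and \cite[Chapter 7]{H}.

\begin{statement}\label{FC}
(i). $\|R_sf\|+s\|\nabla R_sf\|+s^2\|LR_sf\|\le C\|f\|$ for $f\in L^2(\Omega)$, and
$\|\nabla R_su\|\le C\|\nabla u\|$ for $u\in H^1(\Omega)$.

(ii). $\dom L$ is dense in $H^1(\Omega)$ and is a core for $L^{1/2}$. Also
$(L^{1/2})^*=(L^*)^{1/2}$.

(iii). $C^{-1}\Sc(u)\le\|L^{1/2}u\|\le C\Sc(u)$ for $u\in\dom L^{1/2}$.
\end{statement}

In view of (iii), the main theorem of \cite{AHLMT} gives

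\begin{statement}\label{RN} If $\Omega=\R^n$, then $\Sc(u)\le C\|\nabla u\|$ for all
$u\in H^1(\R^n)$.
\end{statement}

\begin{statement}\label{PI} Let $D$ be a bounded open convex set and $u\in H^1(D)$.

(i). $\|u-\langle u\rangle_D\|_D\le\diam D\,\|\nabla u\|_D$.

(ii). If $D$ contains a ball of radius $c\diam D$, then
$\|u-\langle u\rangle_D\|_D\le C'\|\dist(\cdot,\partial D)\nabla u\|_D$, where $C'$
depends only on $c$ and the dimension.
\end{statement}

For (i) see \cite{Be}. Part (ii) for a ball is due to Boas and Straube \cite{BS}; it is
transferred to $D$ by a dilation and a radial bi-Lipschitz map.

Let $U\subset\Omega$ be open. We say that {\it $Lw=g$ in $U$} if $w\in H^1(U)$,
$g\in L^2(U)$, and
$$
\int_UA\nabla w\cdot\nabla\bar v=\int_Ug\bar v
$$
for every $v\in H^1(\Omega)$ which vanishes a.e.\ on $\Omega\setminus U$. This relation
is linear and passes to open subsets of $U$.

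A {\it cut-off for $U$} is a locally Lipschitz function $\zeta:\Omega\to[0,1]$ with
bounded gradient which vanishes on $\Omega\setminus U$. If $w\in H^1(U)$, then
$\zeta w$, extended by zero, lies in $H^1(\Omega)$. Indeed, $(\zeta-\ve)_+$ vanishes
near $\Omega\setminus U$, and we may let $\ve\to0$.

Suppose that $Lw=g$ in $U$, that $\zeta$ is a cut-off for $U$, and that
$|\nabla\zeta|\le C/t$. Testing with $\zeta^2w$ gives Caccioppoli's inequality
\begin{equation}\label{CAC}
\|\zeta\nabla w\|_U^2\le C\left(t^{-2}\|w\|_U^2+t^2\|g\|_U^2\right).
\end{equation}
If $\eta$ is any cut-off for $U$ and $v\in\dom L^*$, then
$(\eta w,L^*v)=\af(\eta w,v)$. Testing the equation for $w$ with $\eta v$, we get
\begin{equation}\label{ID}
(\eta w,L^*v)=\int_U g\eta\bar v+\int_U wA\nabla\eta\cdot\nabla\bar v
-\int_U(A\nabla w\cdot\nabla\eta)\bar v .
\end{equation}

\SUB{2.2. Cells and patches.}
From here until the end of Subsection 5.1, $\Omega\ne\R^n$ is a $\Lambda$-round
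subgraph.

We use the familiar pair of dyadic grids shifted by one third. For $\sigma\in\{0,1\}$
let $\Dc^\sigma$ consist of the intervals
$$
2^k\left((0,1)+j+(-1)^k\sigma/3\right),\qquad j,k\in\Z.
$$
Two intervals of one grid are nested or disjoint. At each scale $t=2^k$, the endpoints
of the two grids are at least $t/3$ apart. For
$J=(\tau,\tau+t)\in\Dc:=\Dc^0\cup\Dc^1$ we put
$$
J^-:=(\tau-2t,\tau-t),\qquad J^*:=(\tau-2t,\tau+t).
$$

\begin{definition}{\em Let $J=(\tau,\tau+t)\in\Dc$ and let $I$ be a base at height
$\tau$. We call $I\times J$ a {\it box} and $\Omega\cap(I\times J)$ a {\it cell} of
scale $t$. They are {\it thin} if $\diam I\le t$. Cells are labeled by the pairs
$(I,J)$, and different labels count as different cells.}
\end{definition}

\begin{lemma}\label{SEP} (``The Separation Lemma'')

(i). Let $I$ be a base at height $\tau$ and let $\theta$ be a Lipschitz function on
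$\R^n$ which vanishes for $y\le\tau$. Then $\theta(x,y){\bf 1}_I(x)$ is locally
Lipschitz on $\Omega$, and its gradient is bounded by that of $\theta$.

(ii). Two boxes built on the same grid are nested or disjoint.
\end{lemma}

{\it Proof.} (i). Let $(x_0,y_0)\in\Omega$. If $y_0<\tau$, the function vanishes near
this point. If $y_0\ge\tau$, then $x_0\in\Omega_\tau$. So a neighborhood of $x_0$ lies
in a single base at height $\tau$, and ${\bf 1}_I$ is constant there.

(ii). Suppose that $I\times J$ meets $I'\times J'$ and $|J'|\le|J|$. Then $J'\subset J$,
so the left endpoints satisfy $\tau'\ge\tau$. Hence $I'$ is a connected subset of
$\Omega_\tau$ which meets $I$, and $I'\subset I$.\bx

For each cell $(I,J)$ of scale $t$ choose a maximal set $\{x_j\}\subset I$ of points at
mutual distance at least $t$. To each $x_j$ we assign a {\it patch} $P$ and its
{\it root} $P^-$:
$$
I_P:=I\cap B(x_j,2t),\qquad P:=\Omega\cap(I_P\times J),\qquad P^-:=I_P\times J^- .
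$$
We write $J_P=J$ and $t_P=t$. Since $\Omega$ is a subgraph, $P^-\subset\Omega$. Also
$\diam(P\cup P^-)\le5t$. For a fixed $J$ the sets $I_P$ have covering multiplicity at
most $5^{n-1}$. Hence the patches of one scale, and likewise their roots, have covering
multiplicity at most $2\cdot5^{n-1}$.

A thin cell produces exactly one patch, the cell itself. In this case we denote its box
by $B_P=I_P\times J_P$.

\begin{lemma}\label{PU} For each scale $t$ there is a locally finite family of cut-offs
$\zeta_P$ for the patches of scale $t$ such that $\sum\zeta_P^2=1$ on $\Omega$ and
$|\nabla\zeta_P|\le C/t$.
\end{lemma}

{\it Proof.} Put
$$
\theta_P(x,y):=t^{-1}\dist(y,\R\setminus J)\,\left(2-|x-x_j|/t\right)_+{\bf 1}_I(x).
$$
By Lemma \ref{SEP} and its proof, these functions are locally Lipschitz on $\Omega$,
satisfy $|\nabla\theta_P|\le C/t$, and form a locally finite family. Each $\theta_P$
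vanishes on $\Omega\setminus P$.

Let $(x,y)\in\Omega$. Some $J$ of length $t$ has $\dist(y,\R\setminus J)\ge t/6$. Then
$x$ lies in a base under $J$, within distance $t$ of one of its points $x_j$. So
$\sum\theta_P^2\ge1/36$, and we may take
$\zeta_P:=\theta_P/(\sum\theta_{P'}^2)^{1/2}$.\bx

\SUB{2.3. A local form of the square function.}
For a patch $P$ of scale $t$ and $u\in L^2(P)$ define
\begin{equation}\label{EP}
E_P(u)^2:=\inf\left\{t^{-2}\|u-w\|_P^2+t^2\|g\|_P^2:\ Lw=g\ \text{in}\ P\right\}.
\end{equation}
This is the square of a seminorm. The seminorm vanishes on constants, and
$E_P(u)\le t^{-1}\|u\|_P$.

\begin{lemma}\label{GLUE} (``The Gluing Lemma'') For every $u\in L^2(\Omega)$,
$$
\Sc(u)^2\le C\sum_PE_P(u)^2,
$$
where the sum is over all patches of all scales.
\end{lemma}

{\it Proof.} Fix $t=2^k$ and $s\in[t,2t]$. In this proof $P,P'$ run over the patches of
scale $t$. Choose pairs with $Lw_P=g_P$ in $P$ for which
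$$
\Ec^2:=\sum_P\left(t^{-2}\|u-w_P\|_P^2+t^2\|g_P\|_P^2\right)<\infty .
$$
It suffices to show that $\|u-R_su\|\le Ct\,\Ec$. The lemma then follows by taking the
infimum over the pairs, integrating in $s$ and summing in $k$.

Let $f\in L^2(\Omega)$ and $v:=R_s^*f$, so that
\begin{equation}\label{DUAL}
(u-R_su,f)=s^2(u,L^*v).
\end{equation}
Put $\eta_P:=\zeta_P^2$. We apply (\ref{ID}) to each $\eta_Pw_P$ and sum, using
$\sum\eta_P=1$ and $\sum\nabla\eta_P=0$. This gives
$$
(u,L^*v)=(X_1,L^*v)+(X_2,v)+\int_\Omega X_3\cdot\nabla\bar v-(X_4,v),
$$
where
\begin{align*}
X_1&:=\sum\eta_P(u-w_P), & X_2&:=\sum\eta_Pg_P,\\
X_3&:=\sum(w_P-u)A\nabla\eta_P, & X_4&:=\sum A\nabla w_P\cdot\nabla\eta_P .
\end{align*}
All series converge in $L^2$. Indeed, the covering multiplicity is bounded,
$|\nabla\eta_P|\le C\zeta_P/t$, and $\sum\|\zeta_P\nabla w_P\|_P^2<\infty$ by
(\ref{CAC}). Clearly
$$
t^{-1}\|X_1\|+t\|X_2\|+\|X_3\|\le C\Ec .
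$$
Next,
$$
X_4=\sum_{P,P'}\eta_{P'}A\nabla(w_P-w_{P'})\cdot\nabla\eta_P ,
$$
and therefore
$$
|X_4|^2\le Ct^{-2}\sum_{P,P'}|\zeta_P\zeta_{P'}\nabla(w_P-w_{P'})|^2 .
$$
Apply (\ref{CAC}) in $P\cap P'$ with the cut-off $\zeta_P\zeta_{P'}$, and write
$w_P-w_{P'}=(w_P-u)+(u-w_{P'})$. Since each point lies in boundedly many patches, we
obtain $t\|X_4\|\le C\Ec$.

By Statement \ref{FC}(i) for $L^*$, it follows that
$|(u,L^*v)|\le Ct^{-1}\Ec\|f\|$. Together with (\ref{DUAL}) this proves the lemma.\bx

\SECT{3. Approximation by functions of one variable}{3}

\SUB{3.1. Vertical lines.}
For $f\in L^2(\R)$ and $J=(\tau,\tau+t)\in\Dc$ let
$$
\alpha_J(f):=t^{-1/2}\sup_{y\in J^*}
\left|\int_\tau^y\left(f-\langle f\rangle_J\right)\right| .
$$
The next lemma is a one-dimensional form of Dorronsoro's theorem \cite{D}. We include
its proof.

\begin{lemma}\label{DOR} $\sum_{J\in\Dc}\alpha_J(f)^2\le C\|f\|_\R^2$.
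\end{lemma}

{\it Proof.} Write $f=\sum_{i\in\Z}f_i$, where $\hat f_i$ is the restriction of
$\hat f$ to $\{2^{-i}\le|\xi|<2^{1-i}\}$. Let $F_i$ be the primitive of $f_i$ in
$L^2(\R)$. Then $\|f_i'\|_\R\le C2^{-i}\|f_i\|_\R$ and $\|F_i\|_\R\le C2^i\|f_i\|_\R$.

For $|J|=t=2^k$ we have two bounds:
$$
\alpha_J(f_i)^2\le Ct^2\|f_i'\|_{J^*}^2,
$$
$$
\alpha_J(f_i)^2\le Ct^{-1}\sup_{J^*}|F_i|^2\le
C\left(t^{-2}\|F_i\|_{J^*}^2+t^{-1}\|F_i\|_{J^*}\|f_i\|_{J^*}\right).
$$
We use the first when $k\le i$ and the second when $k>i$. This yields
$$
\sum_{|J|=2^k}\alpha_J(f_i)^2\le C2^{-|k-i|}\|f_i\|_\R^2 .
$$
Each $\alpha_J$ is a continuous seminorm on $L^2(\R)$. The lemma now follows from the
inequalities of Minkowski and Young, since $\sum\|f_i\|_\R^2=\|f\|_\R^2$.\bx

\SUB{3.2. From the root to the patch.}
In this subsection $G$ is an open subset of $\Omega$ and $u\in H^1(G)$. We put
$F:=\partial_yu$ on $G$ and $F:=0$ on $\R^n\setminus G$. A patch $P$ is
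{\it $G$-admissible} if
$$
\Omega\cap(I_P\times J_P^*)\subset G.
$$
All patches are $\Omega$-admissible. Let
$$
a_P^2:=\int_{I_P}\alpha_{J_P}(F(x,\cdot))^2\,dx .
$$
Applying Lemma \ref{DOR} on each vertical line, we get
\begin{equation}\label{AP}
\sum_Pa_P^2\le C\|\partial_yu\|_G^2 .
\end{equation}

Let $P$ be $G$-admissible, with $J=J_P=(\tau,\tau+t)$. For $x\in I_P$, the set
$\{y\in J^*:(x,y)\in\Omega\}$ is an interval containing $(\tau-2t,\tau]$. For a.e.\ $x$
the function $u(x,\cdot)$ is absolutely continuous on this interval, with derivative
$F(x,\cdot)$. Define
$$
\ell(x,y):=u(x,\tau)+\langle F(x,\cdot)\rangle_J\,(y-\tau),\qquad x\in I_P,\ y\in\R.
$$
On the above interval $|u-\ell|\le t^{1/2}\alpha_J(F(x,\cdot))$. Hence
\begin{equation}\label{UL}
\|u-\ell\|_P\le t\,a_P,\qquad \|u-\ell\|_{P^-}\le t\,a_P .
\end{equation}

\begin{lemma}\label{ROOT} If $P$ is $G$-admissible and $q$ is an affine function of $y$
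alone, then
$$
\|u-q\|_P\le C\left(t_Pa_P+\|u-q\|_{P^-}\right).
$$
\end{lemma}

{\it Proof.} For fixed $x$ the function $\ell(x,\cdot)-q$ is affine. So its norm in
$L^2(J)$ is at most an absolute constant times its norm in $L^2(J^-)$. Integrating in
$x$ gives $\|\ell-q\|_P\le C\|\ell-q\|_{P^-}$. It remains to use (\ref{UL}) twice.\bx

For a thin $G$-admissible cell $P$ we put
\begin{equation}\label{CP}
c_P(u):=\langle F\rangle_{B_P}=\frac1{|B_P|}\int_P\partial_yu .
\end{equation}
Note that we divide by the measure of the box, not of the cell.

\begin{proposition}\label{THIN} For each thin $G$-admissible cell $P$ there is an
affine function $q_P$ of $y$, with slope $c_P(u)$, such that the numbers
$D_P(u):=t_P^{-1}\|u-q_P\|_P$ satisfy
$$
\sum_PD_P(u)^2\le C\|\nabla u\|_G^2 .
$$
\end{proposition}

{\it Proof.} Let $q_P(y):=\langle\ell(\cdot,y)\rangle_{I_P}$. Its slope is $c_P(u)$. For
$y\in J_P^-$ let $m(y):=\langle u(\cdot,y)\rangle_{I_P}$. By Statement \ref{PI}(i) on
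the horizontal sections of $P^-$, Jensen's inequality and (\ref{UL}),
$$
\|u-q_P\|_{P^-}\le\|u-m\|_{P^-}+\|m-q_P\|_{P^-}
\le\diam I_P\,\|\nabla u\|_{P^-}+t_Pa_P .
$$
Lemma \ref{ROOT} and (\ref{AP}) now give
$$
\sum_PD_P(u)^2\le C\|\nabla u\|_G^2+C\int_G\omega|\nabla u|^2,
$$
where
$$
\omega(z):=\sum_{P\ \text{thin},\ z\in P^-}\left(\frac{\diam I_P}{t_P}\right)^2 .
$$

We claim that $\omega\le3$. Fix $z=(x,y)$ and finitely many terms of this sum. Let $P$
be a cell of smallest scale $t$ among them, with base at height $\tau$. Then
$\tau<y+2t$. If $P'$ is another of these cells, of scale $t'\ge2t$ and with base at
height $\tau'$, then $\tau'>y+t'>\tau$. Both bases contain $x$, so
$I_{P'}\subset I_P$ and $\diam I_{P'}\le t$. There are at most two terms of each scale.
Hence our finite sum is at most $2\sum_{j\ge0}4^{-j}<3$.\bx

\SECT{4. A Carleson estimate on the tree of boxes}{4}

For a thin cell $P$ let
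$$
\gamma_P:=E_P(y),
$$
where $y$ stands for the coordinate function. Subtracting the height of the base from
$y$, we see that
\begin{equation}\label{TRIV}
\gamma_P^2\le|B_P| .
\end{equation}
Since $E_P$ is a seminorm vanishing on constants, $E_P(q_P)=|c_P(u)|\gamma_P$. Therefore,
in the setting of Proposition \ref{THIN},
\begin{equation}\label{TWO}
\big|\,E_P(u)-|c_P(u)|\,\gamma_P\big|\le D_P(u).
\end{equation}
We shall use (\ref{TWO}) in one direction for a test function, and in the other
direction for the given function $u$.

\SUB{4.1. The test function.}
Fix a thin cell $P_0$ with box $B_0=I_0\times J_0$, $J_0=(\tau,\tau+t)$, and let
$$
G:=\Omega\cap(I_0\times J_0^*).
$$
Then $|G|\le3|B_0|$. Every thin cell $P$ with $B_P\subset B_0$ is $G$-admissible,
because $I_P\subset I_0$ and $J_P^*\subset J_0^*$.

\begin{lemma}\label{TEST} Suppose that $|P_0|\ge\frac14|B_0|$. There are $b,g$ such that
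$Lb=g$ in $G$,
$$
\|\nabla b\|_G^2+t^2\|g\|_G^2\le C|B_0|,\qquad\text{and}\qquad
\RE c_{P_0}(b)\ge\tfrac18 .
$$
\end{lemma}

{\it Proof.} Let $0<\ve<1$. By the Lax--Milgram lemma there is $b\in H^1(G)$ with
$$
\int_GA\nabla b\cdot\nabla\bar v+(\ve t)^{-2}\int_G(b-y)\bar v=0
\qquad\text{for all}\ v\in H^1(G).
$$
Put $e:=b-y$ and $g:=-(\ve t)^{-2}e$. Then $Lb=g$ in $G$. The choice $v=e$ gives
$$
\kappa\|\nabla e\|_G^2+(\ve t)^{-2}\|e\|_G^2\le\kappa^{-1}|G|^{1/2}\|\nabla e\|_G .
$$
Hence, with $C$ independent of $\ve$,
$$
\|\nabla e\|_G^2\le C|B_0|,\qquad \|e\|_G^2\le C\ve^2t^2|B_0| .
$$

For $x\in I_0$ the vertical section $G_x$ of $G$ is an interval of length at least
$2t$. So for a.e.\ $x$
$$
\sup_{G_x}|e(x,\cdot)|^2\le t^{-1}\int_{G_x}|e|^2\,dy
+2\int_{G_x}|e|\,|\partial_ye|\,dy .
$$
The integral of the right-hand side over $I_0$ is at most $C\ve t|B_0|$. Since
$|I_0|t=|B_0|$, the Cauchy--Schwarz inequality yields
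$$
\left|\int_{P_0}\partial_ye\right|\le2\int_{I_0}\sup_{G_x}|e(x,\cdot)|\,dx
\le C\ve^{1/2}|B_0| .
$$
Thus $\RE c_{P_0}(b)\ge|P_0|/|B_0|-C\ve^{1/2}$. We fix $\ve=\ve(\kappa)$ so small that
$C\ve^{1/2}\le\frac18$. Then also $t^2\|g\|_G^2\le C\ve^{-2}|B_0|$, as required.\bx

\SUB{4.2. The packing estimate.}
In this subsection all cells are thin and are built on one fixed grid.

\begin{proposition}\label{CARL} For every $P_0$,
$$
\sum_{P:\,B_P\subset B_{P_0}}\gamma_P^2\le C|B_{P_0}| .
$$
\end{proposition}

{\it Proof.} Fix integers $k_0\le k_1$ and let $\Tc$ be the family of cells with scales
between $2^{k_0}$ and $2^{k_1}$. Put
$$
K:=\sup_{P_0\in\Tc}\ \frac1{|B_{P_0}|}\sum_{P\in\Tc,\ B_P\subset B_{P_0}}\gamma_P^2 .
$$
By (\ref{TRIV}), $K\le k_1-k_0+1$. We have to bound $K$ independently of $k_0,k_1$.

Fix $P_0\in\Tc$ and keep the notation of Subsection 4.1. We shall select cells
$P_i\in\Tc$ with pairwise disjoint boxes $B_i\subset B_0$ such that
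\begin{equation}\label{ST1}
\sum_i|B_i|\le(1-\rho)|B_0|,\qquad \rho=\rho(n,\kappa,\Lambda)>0,
\end{equation}
and
\begin{equation}\label{ST2}
\sum_{P\in\Tc'}\gamma_P^2\le C|B_0| .
\end{equation}
Here $\Tc'$ consists of the cells of $\Tc$ whose boxes lie in $B_0$ but in no $B_i$.
These two inequalities imply $K\le C+(1-\rho)K$, so that $K\le C/\rho$.

{\it The first case: $|P_0|<\frac14|B_0|$.} Let $B_i$ be the maximal boxes of cells of
$\Tc$ which are strictly contained in $B_0$. Then $\Tc'=\{P_0\}$, and (\ref{ST2})
follows from (\ref{TRIV}).

Let $W:=I_0\cap\Omega_{\tau+t/2}$. Each $B_i$ lies in $I_0\times(\tau,\tau+t/2)$ or in
$W\times(\tau+t/2,\tau+t)$. Since $W\times(\tau,\tau+t/2)\subset P_0$, we have
$|W|t/2<\frac14|B_0|$. Hence $\sum|B_i|\le\frac34|B_0|$.

{\it The second case: $|P_0|\ge\frac14|B_0|$.} Take $b,g$ from Lemma \ref{TEST}, and let
$F$ be $\partial_yb$ on $G$ and zero elsewhere. Let $B_i$ be the maximal boxes among
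those $B_P\subset B_0$, $P\in\Tc$, for which $\RE c_P(b)<\frac1{16}$. They are disjoint
by Lemma \ref{SEP}(ii). Put $Z:=B_0\setminus\bigcup B_i$. By (\ref{CP}),
$$
\tfrac18|B_0|\le\RE\int_{B_0}F\le\tfrac1{16}|B_0|+|Z|^{1/2}\|F\|_{B_0}
\le\tfrac1{16}|B_0|+C|Z|^{1/2}|B_0|^{1/2}.
$$
This proves (\ref{ST1}).

If $P\in\Tc'$, then $|c_P(b)|\ge\frac1{16}$. Moreover $Lb=g$ in $P$. So, by (\ref{TWO})
and (\ref{EP}),
$$
\tfrac1{16}\gamma_P\le E_P(b)+D_P(b)\le t_P\|g\|_P+D_P(b).
$$
Cells of equal scale are disjoint, so that
$\sum_{\Tc'}t_P^2\|g\|_P^2\le\frac43t^2\|g\|_G^2$. By Proposition \ref{THIN},
$\sum_{\Tc'}D_P(b)^2\le C\|\nabla b\|_G^2$. Now Lemma \ref{TEST} gives (\ref{ST2}).\bx

\begin{proposition}\label{EMB} For every $F\in L^2(\R^n)$,
$$
\sum_P\gamma_P^2\,|\langle F\rangle_{B_P}|^2\le C\|F\|_{\R^n}^2 .
$$
\end{proposition}

{\it Proof.} This is the usual argument for Carleson's embedding. We may restrict the
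sum to a finite family of cells. Let $MF(z)$ be the maximum of
$\langle|F|\rangle_{B_P}$ over the boxes of this family containing $z$, and zero if
there are none. The boxes are nested or disjoint. Hence $M$ has weak type $(1,1)$ with
constant $1$, and so it is bounded on $L^2$ with an absolute constant.

Let $\lambda>0$. Applying Proposition \ref{CARL} to the maximal boxes with
$\langle|F|\rangle_{B_P}>\lambda$, we get
$$
\sum_{P:\,\langle|F|\rangle_{B_P}>\lambda}\gamma_P^2\le C\,|\{MF>\lambda\}| .
$$
It remains to multiply by $2\lambda$ and integrate in $\lambda$.\bx

\SECT{5. Proofs of the main theorems}{5}

\SUB{5.1. Proof of Theorem \ref{UNIF}.}
For $\Omega=\R^n$ this is the theorem of \cite{AHLMT}, so we continue to assume that
$\Omega\neq\R^n$. We first prove that
\begin{equation}\label{SQ}
\Sc(u)\le C\|\nabla u\|,\qquad u\in H^1(\Omega).
\end{equation}
By Lemma \ref{GLUE} it suffices to bound $\sum E_P(u)^2$ by $C\|\nabla u\|^2$. Put
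$\delta(z):=\dist(z,\R^n\setminus\Omega)$ and $M_0:=500\sqrt n$. We divide the patches
into three families.

{\it The first family: thin cells.} By (\ref{TWO}) with $G=\Omega$,
$$
E_P(u)\le D_P(u)+\gamma_P\,|\langle{\bf 1}_\Omega\,\partial_yu\rangle_{B_P}| .
$$
The required bound follows from Proposition \ref{THIN} and from Proposition \ref{EMB},
applied to each of the two grids.

{\it The second family: the remaining patches with $\inf_P\delta\le M_0t_P$.} Such a
patch comes from a base of diameter greater than $t_P$. By roundness, its root is a
convex set which contains a ball of radius $t_P/C$. Also $\diam P^-\le5t_P$, and
$\dist(\cdot,\partial P^-)\le\delta$ on $P^-$. We apply Lemma \ref{ROOT} with the
constant $q=\langle u\rangle_{P^-}$, and then Statement \ref{PI}(ii):
$$
E_P(u)\le t_P^{-1}\|u-q\|_P\le C\left(a_P+t_P^{-1}\|\delta\nabla u\|_{P^-}\right).
$$
The squares of the first terms are summed by (\ref{AP}). On $P^-$ we have
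$\delta\le(M_0+5)t_P$, and roots of equal scale have bounded multiplicity. Hence the
squares of the second terms add up to at most
$$
C\int_\Omega|\nabla u|^2\sum_{k:\ \delta\le(M_0+5)2^k}\delta^2\,4^{-k}
\le C\|\nabla u\|^2 .
$$

{\it The third family: the remaining patches with $\inf_P\delta>M_0t_P$.} Take a Whitney
decomposition of $\Omega$ into cubes $Q$ with
$$
\diam Q\le\dist(Q,\R^n\setminus\Omega)\le4\diam Q .
$$
The open cubes $Q^*:=\frac98Q$ lie in $\Omega$ and have bounded multiplicity
\cite[Chapter VI]{St}. Assign each patch $P$ of the family to one cube $Q$ which it
meets. Then $M_0t_P<5\diam Q$. So $\diam P$ is less than $\frac1{20}$ of the side length
of $Q$, and the closure of $P$ lies in $Q^*$.

Extend $u-\langle u\rangle_{Q^*}$ from $Q^*$ to a function $U\in H^1(\R^n)$ with
$\|\nabla U\|_{\R^n}\le C\|\nabla u\|_{Q^*}$. Extend $A$ to $\R^n$ by the identity
matrix, and let $\widetilde R_s$ be the corresponding resolvents on $\R^n$. For
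$s\in[t_P,2t_P]$ the functions
$$
w:=\widetilde R_sU+\langle u\rangle_{Q^*},\qquad g:=s^{-2}(U-\widetilde R_sU)
$$
satisfy $Lw=g$ in $P$. Therefore
$$
E_P(u)^2\le C\int_{t_P}^{2t_P}s^{-2}\|U-\widetilde R_sU\|_P^2\,\frac{ds}s .
$$
By Statement \ref{RN}, the sum over the patches assigned to $Q$ is at most
$C\|\nabla u\|_{Q^*}^2$. Summing over $Q$ completes the proof of (\ref{SQ}).

\medskip
The rest is the standard duality argument of Kato and Lions. By (\ref{SQ}) and Statement
\ref{FC}(iii), $\|L^{1/2}u\|\le C\|\nabla u\|$ on $\dom L$. The operator $L^{1/2}$ is
closed and $\dom L$ is dense in $H^1(\Omega)$. So $H^1(\Omega)\subset\dom L^{1/2}$, with
the same inequality. The same holds for $L^*$. Consequently, for $u\in\dom L$,
\begin{equation}\label{REV}
\kappa\|\nabla u\|^2\le\RE(Lu,u)=\RE\left(L^{1/2}u,(L^*)^{1/2}u\right)
\le C\|L^{1/2}u\|\,\|\nabla u\| .
\end{equation}
As $\dom L$ is a core for $L^{1/2}$, we conclude that $\dom L^{1/2}\subset H^1(\Omega)$
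and $\|\nabla u\|\le C\|L^{1/2}u\|$.\bx

\SUB{5.2. Proof of Theorem \ref{CHART}.}
In this proof constants may also depend on the charts. It suffices to prove that
\begin{equation}\label{SQ2}
\Sc(u)\le C\|u\|_{H^1(\Omega)}
\end{equation}
for every elliptic $A$. Indeed, the argument above then gives
$H^1(\Omega)\subset\dom L^{1/2}$, and (\ref{REV}) with $\|u\|_{H^1(\Omega)}$ as the last
factor gives $\|u\|_{H^1(\Omega)}\le C(\|u\|+\|L^{1/2}u\|)$.

Interior points also have charts of the required kind: take a ball $N\subset\Omega$, the
identity map, and $\Omega'=\R^n$. By a finite smooth partition of unity we may assume
that $u$ vanishes outside a compact subset of one chart $N$. Choose an open set
$N_0\Subset N$ and $\chi\in C_c^\infty(N_0)$ with $0\le\chi\le1$ and $\chi=1$ near this
compact set.

Let $u'\in H^1(\Omega')$ be $u\circ\Phi^{-1}$ extended by zero. Define an elliptic matrix
on $\Omega'$ by
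$$
A':=\left(\frac{D\Phi\,A\,D\Phi^T}{|\det D\Phi|}\right)\circ\Phi^{-1}
\quad\text{on}\ N'\cap\Omega',
$$
and as the identity elsewhere. Let $R_s'$ be the corresponding resolvents. For
$0<s\le1$ put
$$
w:=(R_s'u')\circ\Phi,\qquad g:=s^{-2}|\det D\Phi|\,(u-w).
$$
By change of variables, $Lw=g$ in $U:=\Omega\cap N_0$.

Let $v=R_s^*f$. Since $u=\chi u$ and $u\nabla\chi=0$, identity (\ref{ID}) gives
\begin{align*}
(u,L^*v)={}&(\chi(u-w),L^*v)+\int_Ug\chi\bar v\\
&+\int_U(w-u)A\nabla\chi\cdot\nabla\bar v-\int_U(A\nabla w\cdot\nabla\chi)\bar v .
\end{align*}
By (\ref{DUAL}) and Statement \ref{FC}(i),
\begin{align*}
s^{-1}\|u-R_su\|&\le C\left(s^{-1}\|u-w\|_U+s\|\nabla w\|_U\right)\\
&\le C\left(s^{-1}\|u'-R_s'u'\|_{\Omega'}+s\|\nabla u'\|_{\Omega'}\right).
\end{align*}
We square, integrate over $(0,1]$ against $ds/s$, and apply (\ref{SQ}) on $\Omega'$, or
Statement \ref{RN} if $\Omega'=\R^n$. For $s>1$ we use $\|u-R_su\|\le C\|u\|$. This
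proves (\ref{SQ2}).\bx

\SUB{5.3. Proof of Theorem \ref{MAIN}.}
Every planar subgraph is round, so we only have to provide the charts of Theorem
\ref{CHART}.

Suppose that $\Omega$ has continuous boundary. After a rigid motion, each boundary point
has a neighborhood $N=(-a,a)\times(-b,b)$ in which $\Omega$ is given by $y<\varphi(x)$,
with $\varphi$ continuous. We take $\Omega':=\{|x|<a,\ y<\varphi(x)\}$.

Suppose that $\Omega$ is star-shaped with respect to $0\in\Omega$. The set
$$
\Omega':=\{(\vartheta,r)\in\R^2:\ r\le0\ \ \text{or}\ \
(r\cos\vartheta,r\sin\vartheta)\in\Omega\}
$$
is open and is a subgraph. Since $0\notin\partial\Omega$, polar coordinates give a smooth
chart near each boundary point which carries $\Omega$ to $\Omega'$.\bx

\SECT{6. Further results and comments}{6}

\SUB{6.1. Elliptic systems.}
Let $u$ take values in $\CC^m$, and let $A(z)$ be a linear operator on $\CC^{mn}$
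satisfying (\ref{ELL}).

\begin{theorem} Theorems \ref{MAIN}, \ref{UNIF} and \ref{CHART} hold for such systems,
with constants depending also on $m$.
\end{theorem}

{\it Proof.} Statement \ref{RN} for systems is proved in \cite{AHMT}. Sections 2, 3 and 5
apply to vector valued functions without change. The slope $c_P(u)$ is now a vector. We
put $\gamma_P:=\max_{|\xi|=1}E_P(y\xi)$, so that (\ref{TRIV}) holds and
$E_P(u)\le D_P(u)+\gamma_P|c_P(u)|$. Only Proposition \ref{CARL} needs an additional
argument. We use the decomposition into sectors from \cite{AHLMT}.

By (\ref{EP}), $\xi\mapsto E_P(y\xi)^2$ is a non-negative Hermitian form. So there is a
unit vector $\nu_P$ with
$$
E_P(y\xi)\ge\gamma_P|\xi\cdot\bar\nu_P|\qquad\text{for all}\ \xi\in\CC^m.
$$
Let $M_1$ be a large constant. Split the thin cells into finitely many classes, in each
of which $|\nu_P-\nu|\le1/(32M_1)$ for a fixed unit vector $\nu$. We repeat the proof of
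Proposition \ref{CARL}, summing $\gamma_P^2$ over one class only. The first case is
unchanged.

In the second case we use $y\nu$ in place of $y$ in Lemma \ref{TEST}, and obtain
$\RE(c_{P_0}(b)\cdot\bar\nu)\ge\frac18$. We select the maximal boxes for which
$$
\RE(c_P(b)\cdot\bar\nu)<\tfrac1{16}\qquad\text{or}\qquad|c_P(b)|>M_1 .
$$
The integral of $|F|$ over the selected boxes with $|c_P(b)|>M_1$ is at most
$\|F\|_{B_0}^2/M_1$. We choose $M_1$ so that this is at most $\frac1{32}|B_0|$. Then
$$
\tfrac18|B_0|\le\tfrac3{32}|B_0|+C|Z|^{1/2}|B_0|^{1/2},
$$
which gives (\ref{ST1}). For a cell $P\in\Tc'$ of our class we have
$|c_P(b)\cdot\bar\nu_P|\ge\frac1{32}$. Hence $\frac1{32}\gamma_P\le E_P(b)+D_P(b)$, and
(\ref{ST2}) follows as before.\bx

\SUB{6.2. The role of the hypotheses.}
The subgraph property supplies the roots and makes the boxes nested. Roundness enters
only through the two Poincar\'e inequalities of Statement \ref{PI}. It is automatic in
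the plane, where a connected section is an interval. For $n\ge3$ the sections of a
continuous subgraph can be as irregular as an arbitrary bounded open subset of
$\R^{n-1}$. Accordingly, we make no claim about general continuous boundaries in
dimension $n\ge3$, nor about arbitrary planar domains.

\end{document}
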